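\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\h}{\mathbb H}
\newcommand{\gf}{\nabla^{\phi}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Li}{\mathrm L^{\infty}_{\loc}}
\newcommand{\Lip}{\mathrm{Lip}_{\W,\loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Intrinsic Lipschitz graphs and bounded solutions]{Intrinsic Lipschitz graphs in Carnot groups and bounded solutions of a system of balance equations}
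\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigolin, Caravenna and Serra Cassano proved that a continuous function $\phi$ describes a locally intrinsic Lipschitz graph in a Heisenberg group exactly when the distribution $\nabla^\phi\phi$ is locally bounded. We determine the Carnot groups of step two in which this equivalence holds for all locally bounded $\phi$, with neither continuity nor an entropy condition: they are those which do not have $\mathbb H^1$ as a quotient. In groups of arbitrary step we prove that intrinsic Lipschitz functions coincide with renormalized solutions if and only if the direction of the graph is pliable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intrinsic Lipschitz graphs were introduced by Franchi, Serapioni and Serra Cassano \cite{FSSC,FS} as the building blocks of rectifiability in Carnot groups. They are defined by a cone condition, and one would like to recognize them from a derivative. In the Euclidean setting a locally integrable function has a locally Lipschitz representative if and only if its distributional gradient is locally bounded. Continuity is part of the conclusion.

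Let $\G$ be a Carnot group, $X$ a horizontal vector and $\W$ a homogeneous subgroup complementary to $\exp(\R X)$. We call $(\W,X)$ a \emph{splitting}. The graph of $\phi:\omega\subset\W\to\R$ consists of the points $A\cdot\exp(\phi(A)X)$. Its intrinsic gradient $\gf\phi$ has one component for each horizontal direction $Y$ of $\W$. In step two the equation $\gf\phi=w$ is the system of balance laws
\begin{equation}\label{E:system}
Y\phi+[X,Y]\Big(\frac{\phi^2}{2}\Big)=w_Y .
\end{equation}
Complete definitions are in Sections~\ref{S:groups} and~\ref{S:solutions}. We write $\Lip(\omega)$ for the class of locally intrinsic Lipschitz functions.

Building on \cite{ASCV,BSC}, Bigolin, Caravenna and Serra Cassano proved that in the Heisenberg groups $\h^n$ a \emph{continuous} function $\phi$ belongs to $\Lip(\omega)$ if and only if it is a distributional solution of $\gf\phi=w$ for some $w\in\Li$ \cite[Theorem~1.1]{BCSC}. Di Donato obtained versions of this result in groups of step two, for H\"older continuous functions \cite{DD1} and in terms of Lagrangian solutions \cite{DD2}. Antonelli, Di Donato and Don \cite{ADD} proved that in every group of step two the continuous solutions with continuous $w$ are the functions with intrinsic regular graph. The latter statement fails in the Engel group, see \cite{ADD,ADDL}.

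All these results assume that $\phi$ is continuous. This is what allows one to follow characteristics, as in the work of Dafermos \cite{Daf}. In $\h^1$ the assumption cannot be dropped.

\begin{example}\label{Ex:shock}
In $\h^1$ the system \eqref{E:system} is Burgers' equation $\phi_y+[\phi^2/2]_t=w$. The shock $\phi=\sgn t$ solves it with $w=0$.
\end{example}

Our main result says that this example is the only obstruction among groups of step two.

\begin{theorem}\label{T:first}
For a Carnot group $\G$ of step two the following are equivalent.
\begin{enumerate}
\item[(i)] $\h^1$ is not a quotient of $\G$.
\item[(ii)] For every splitting $(\W,X)$ and every open set $\omega\subset\W$, a function $\phi\in\Li(\omega)$ has a representative in $\Lip(\omega)$ if and only if it is a distributional solution of $\gf\phi=w$ for some $w\in\Li$.
\end{enumerate}
\end{theorem}

The groups in (i) are the \emph{plentiful} groups of Pinamonti, Stefani and Verzellesi \cite{PSV}; see also \cite{LNPV}. They include $\h^n$ for $n\ge2$ and all the other H-type groups except $\h^1$. In these groups, then, the system \eqref{E:system} has no discontinuous bounded weak solutions at all.

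In $\h^n$, $n\ge2$, it is enough to assume $\phi\in\mathrm L^2_{\loc}$, which is needed to write the equation (Corollary~\ref{C:Hn}). In the generality of Theorem~\ref{T:first}, however, local boundedness cannot be replaced by $\phi\in\mathrm L^p_{\loc}$ for any finite $p$ (Example~\ref{Ex:unbounded}). The restriction on the step cannot be removed either (Examples~\ref{Ex:jet} and~\ref{Ex:engel}).

The proof passes through \emph{renormalized} solutions, those which satisfy the chain rule $\gf\eta(\phi)=\eta'(\phi)w$ for all smooth $\eta$. For them we have a complete answer in every step and for every splitting. It involves the \emph{pliability} of Juillet and Sigalotti \cite{JS}, that is, the openness of the end-point map at the constant control $X$.

\begin{theorem}\label{T:second}
For a splitting $(\W,X)$ of a Carnot group of any step the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is pliable.
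\item[(ii)] For every open set $\omega\subset\W$, a function $\phi\in\Li(\omega)$ has a representative in $\Lip(\omega)$ if and only if it is a renormalized solution of $\gf\phi=w$ for some $w\in\Li$.
\item[(iii)] Every continuous renormalized solution on $\W$ with bounded $w$ belongs to $\Lip(\W)$.
\end{enumerate}
\end{theorem}

Renormalized solutions are distributional solutions. Hence the theorem of \cite{BCSC} fails, even for continuous functions, in every direction which is not pliable. On the positive side, Corollary~\ref{C:anystep} extends the distributional characterization, without continuity, to a class of splittings which occurs in every step.

Two questions are not settled here. The first is the classification of the groups of step at least three which satisfy Theorem~\ref{T:first}(ii). The second concerns a group of step two which has quotient maps onto $\h^1$, and a direction $X$ annihilated by all of them. Corollary~\ref{C:fixed} covers only some of these exceptional directions.

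\medskip
\noindent{\bf Outline of the proofs.}
In $\h^n$, $n\ge2$, all the equations \eqref{E:system} but one are linear, and they control $\phi$ in the vertical direction. A general plentiful group offers no such help: in the quaternionic Heisenberg group every nontrivial combination of the equations is nonlinear. We therefore take the Fourier transform in the vertical variables. At a fixed frequency $\xi$ the nonlinear term is one unknown function multiplied by $\xi([X,Y])$, so it disappears for all $Y$ in a hyperplane depending on $\xi$. If $\h^1$ is not a quotient, two of the remaining linear operators fail to commute. The classical commutator estimate for sums of squares \cite{Hor} then gives $\phi$ half a vertical derivative in $\mathrm L^2$. For bounded $\phi$ this is enough to exclude entropy production, by the mollification argument of Constantin, E and Titi \cite{CET}; for Burgers' equation compare De Lellis and Ignat \cite{DLI}.

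A solution is renormalized exactly when its epigraph is monotone along a cone of horizontal directions around $X$. Following these directions one fills an intrinsic cone, provided that $X$ is pliable. This part extends a theorem of Monti and Vittone \cite{MV} in $\h^n$. It uses semigroups in the manner of Bellettini and Le Donne \cite{BLD} and of Don, Le Donne, Moisala and Vittone \cite{DLMV}, who already used pliability as a sufficient condition for Lipschitz rectifiability. When $X$ is not pliable we build a counterexample from the distance to the semigroup.

\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{S:groups} collects the facts on Carnot groups that we need, and Section~\ref{S:solutions} introduces the two notions of solution. Theorem~\ref{T:second} is proved in Section~\ref{S:renorm} and Theorem~\ref{T:first} in Section~\ref{S:distr}. Section~\ref{S:further} contains the corollaries and Appendix~\ref{S:examples} the counterexamples.

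\section{Sub-Riemannian Carnot groups}\label{S:groups}

\noindent{\bf Splittings.}
A Carnot group $\G$ of step $\kappa$ is a connected, simply connected Lie group with a stratified Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_\kappa$, where $[V_1,V_j]=V_{j+1}$ and $V_{\kappa+1}=0$. We denote by $e$ its identity and by $\delta_r$ its dilations, and we identify the elements of $\mathfrak g$ with left-invariant vector fields. Their flows are right translations, which preserve the Haar measure.

A splitting is given by a vector $X\in V_1$ and a hyperplane $W_1\subset V_1$ not containing $X$; we set $\W=\exp(W_1\oplus V_2\oplus\dots\oplus V_\kappa)$. We fix a scalar product for which $X$ is a unit vector orthogonal to $W_1$, and denote by $\|P\|$ the Carnot--Carath\'eodory distance of $P$ from $e$. Every $P\in\G$ is uniquely written as
\[
P=A\cdot\exp(sX),\qquad A=\pi_\W(P)\in\W,\quad s=s(P)\in\R,
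\]
and $s:\G\to\R$ is a homomorphism. In the coordinates $(A,s)$ the Haar measure is $dA\,ds$. Since $\exp(sX)\exp(rY)=\exp(re^{s\ad_X}Y)\exp(sX)$, the horizontal fields of $\G$ are
\begin{equation}\label{E:fields}
X=\partial_s,\qquad Y=\sum_{k\ge0}\frac{s^k}{k!}\,\ad_X^kY\quad(Y\in W_1),
\end{equation}
where on the right $\ad_X^kY$ acts on the variable $A$ as a left-invariant field of $\W$.

\medskip
\noindent{\bf Intrinsic Lipschitz functions.}
For $\phi:\omega\to\R$ let $\Phi(A)=A\cdot\exp(\phi(A)X)$.

\begin{definition}
The function $\phi$ is \emph{intrinsic Lipschitz} on $U\subset\omega$ if for some $\Lambda>0$
\begin{equation}\label{E:lip}
|\phi(A)-\phi(A')|\le \Lambda\,\|\pi_\W(\Phi(A)^{-1}\Phi(A'))\|\qquad\text{for all }A,A'\in U.
\end{equation}
We write $\phi\in\Lip(\omega)$ if this holds in a neighbourhood of each point of $\omega$.
\end{definition}

Such functions are continuous \cite{FS}. Consider the open, dilation-invariant cones
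\[
C_\alpha=\{P:\ \|\pi_\W(P)\|<\alpha\,s(P)\},\qquad\alpha>0.
\]
Every dilation-invariant neighbourhood of $\exp X$ contains one of them. Inequality \eqref{E:lip} says that $\Phi(A)^{-1}\Phi(A')$ avoids a dilation-invariant neighbourhood of $\{\exp X,\exp(-X)\}$. As $A$ and $A'$ can be exchanged, $\phi$ is intrinsic Lipschitz on $U$ if and only if for some $\alpha>0$
\begin{equation}\label{E:cone}
\Phi(A)^{-1}\Phi(A')\notin C_\alpha\qquad\text{for all }A,A'\in U.
\end{equation}
For the same reason the graph quasidistance used in \cite{BCSC} defines the same class.

\medskip
\noindent{\bf Heisenberg quotients.}
By a quotient map we mean a surjective homomorphism of Carnot groups which commutes with dilations. For $\xi\in V_2^*$ consider the skew-symmetric form
\[
B_\xi(Z,Z')=\xi([Z,Z']),\qquad Z,Z'\in V_1 .
\]
The next lemma is elementary; compare \cite{LNPV}.

\begin{lemma}\label{L:quotient}
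$\h^1$ is a quotient of $\G$ if and only if some $B_\xi$ has rank two. There is a quotient map onto $\h^1$ which does not annihilate $X$ if and only if some $B_\xi$ has rank two and $X\notin\ker B_\xi$.
\end{lemma}

\begin{proof}
If $B_\xi$ has rank two, then $\ker B_\xi\oplus\ker\xi\oplus V_3\oplus\dots\oplus V_\kappa$ is an ideal, and the quotient is the Lie algebra of $\h^1$. Conversely, given a quotient map $\pi:\G\to\h^1$, let $\xi=\pi_*|_{V_2}$. Then $B_\xi$ is the pull-back of the area form of $\R^2$ by the surjective map $\pi_*|_{V_1}$. It has rank two and kernel $V_1\cap\ker\pi_*$.
\end{proof}

\noindent{\bf Pliable directions.}
For $\e>0$ let $S_\e$ be the set of finite products
\[
\exp\big(s_1(X+Y_1)\big)\cdots\exp\big(s_k(X+Y_k)\big),\qquad s_i\ge0,\quad Y_i\in W_1,\quad |Y_i|\le\e .
\]
Both $S_\e$ and its closure $\overline{S}_\e$ are dilation-invariant semigroups, and
\begin{equation}\label{E:short}
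\|g\|\le(1+\e)\,s(g)\qquad\text{for }g\in\overline S_\e .
\end{equation}

\begin{definition}\label{D:pliable}
$X$ is \emph{pliable} if $\exp X$ is an interior point of $\overline S_\e$ for every $\e>0$.
\end{definition}

We shall use the following standard form of the theorems of Chow and Krener \cite[Chapter~3]{Jur}. If a set of vectors generates the Lie algebra of a Lie group, there is a finite sequence $Z_1,\dots,Z_k$ of these vectors such that
\begin{equation}\label{E:chow}
(a_1,\dots,a_k)\mapsto\exp(a_1Z_1)\cdots\exp(a_kZ_k)
\end{equation}
is a submersion at points with positive coordinates arbitrarily close to the origin. After appending the reversed sequence, the map \eqref{E:chow} sends every neighbourhood of the origin onto a neighbourhood of the identity.

\begin{remark}
Definition~\ref{D:pliable} is equivalent to the openness of the end-point map $\mathrm L^\infty([0,1];V_1)\to\G$ at the constant control $X$, and thus, by \cite{JSS}, to the definition in \cite{JS}. Indeed, controls close to $X$ have their end-points in $\overline S_\e$, by approximation with piecewise constant controls. Conversely, let $P$ be interior to $\overline S_\e$. By the fact just recalled, the interior $O$ of $S_\e$ accumulates at $e$. So the open set $P\cdot O^{-1}$ meets $S_\e$, and $P\in S_\e$. Hence $P$ is the end-point of a control $s(P)(X+Y(t))$ with $|Y(t)|\le\e$, which is close to $X$ when $\e$ is small and $P$ is close to $\exp X$.
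\end{remark}

In step two every direction is pliable \cite{JS,Mor}. We need a slightly more general statement.

\begin{lemma}\label{L:pliable}
Suppose that $W_1$ is spanned by vectors $Y_j$ such that, for each $j$, the algebra generated by $X$ and $Y_j$ has step at most two. Then $X$ is pliable.
\end{lemma}

\begin{proof}
Let $T_j=[X,Y_j]$. The abelian group $H_j=\exp(\spn\{Y_j,T_j\})$ is normalized by $\exp(\R X)$, and
\[
\exp(X+aY_j)\exp(X+bY_j)=\exp\Big((a+b)Y_j+\frac{a+3b}{2}\,T_j\Big)\exp(2X).
\]
Thus $h\exp(2X)\in S_\e$ for all $h\in H_j$ close to $e$. The algebra generated by all the $Y_j$ and $T_j$ contains $W_1$ and is invariant under $\ad_X$, so it is the Lie algebra of $\W$. By \eqref{E:chow} there are indices $j_1,\dots,j_k$ such that the products $h_1\cdots h_k$, with $h_i$ in any given neighbourhood of $e$ in $H_{j_i}$, cover a neighbourhood of $e$ in $\W$. Setting $h_i'=\exp(-2(i-1)X)\,h_i\exp(2(i-1)X)\in H_{j_i}$ we have
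\[
h_1\cdots h_k\exp(2kX)=h_1'\exp(2X)\cdots h_k'\exp(2X)\in S_\e
\]
when the $h_i$ are close to $e$. By dilation, $S_\e$ contains a cone $C_\alpha$.
\end{proof}

\section{Different solutions of the intrinsic gradient system}\label{S:solutions}

Let $\omega\subset\W$ be open and $\phi\in\Li(\omega)$. For $Y\in W_1$ and $\eta\in\mathrm C^\infty(\R)$ define the distribution
\begin{equation}\label{E:gradient}
\gf_Y\eta(\phi):=\sum_{k\ge0}(\ad_X^kY)\Big(\int_0^{\phi}\eta'(s)\,\frac{s^k}{k!}\,ds\Big).
\end{equation}
For smooth $\phi$ this is the derivative of $\eta(\phi)$ along the field \eqref{E:fields} evaluated at $s=\phi$, which is the projected vector field of \cite{ADDL}. The choice $\eta(s)=s$ gives the intrinsic gradient
\[
\gf_Y\phi=\sum_{k\ge0}(\ad_X^kY)\frac{\phi^{k+1}}{(k+1)!}.
\]
In step two this is the left-hand side of \eqref{E:system}, and in $\h^n$ it is the operator of \cite{BCSC}. A source is a function $w\in\Li(\omega;W_1^*)$, and $w_Y$ denotes its value on $Y$.

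\begin{definition}[Distributional solution]
A function $\phi\in\Li(\omega)$ is a \emph{distributional solution} of $\gf\phi=w$ if $\gf_Y\phi=w_Y$ in $\mathcal D'(\omega)$ for all $Y\in W_1$.
\end{definition}

\begin{definition}[Renormalized solution]
A function $\phi\in\Li(\omega)$ is a \emph{renormalized solution} of $\gf\phi=w$ if for all $Y\in W_1$
\begin{equation}\label{E:chain}
\gf_Y\eta(\phi)=\eta'(\phi)\,w_Y\quad\text{in }\mathcal D'(\omega),\quad\text{for every }\eta\in\mathrm C^\infty(\R).
\end{equation}
\end{definition}

The second notion has a geometric meaning. Consider the cylinder $\Omega=\omega\cdot\exp(\R X)$ and the epigraph
\[
E=\{A\cdot\exp(sX):\ A\in\omega,\ s>\phi(A)\}.
\]

\begin{lemma}\label{L:epigraph}
Let $\phi\in\Li(\omega)$ and $L>0$. Then $\phi$ is a renormalized solution with a source satisfying $|w|\le L$ if and only if
\begin{equation}\label{E:monotone}
(X+Y)\one_E\ge0\quad\text{in }\mathcal D'(\Omega),\quad\text{for all }Y\in W_1\text{ with }|Y|\le1/L.
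\end{equation}
\end{lemma}

\begin{proof}
Test against $\psi(A)\eta'(s)$, with $\psi\in\mathrm C_c^\infty(\omega)$ and $\eta'\in\mathrm C^\infty_c(\R)$. Left-invariant derivatives of $\psi$ have integral zero, so \eqref{E:fields} gives
\begin{align*}
\langle X\one_E,\psi\eta'\rangle&=\int_\omega\psi\,\eta'(\phi)\,dA,\\
\langle Y\one_E,\psi\eta'\rangle&=-\sum_k\int_\omega(\ad_X^kY)\psi\int_{\phi}^\infty\eta'(s)\frac{s^k}{k!}\,ds\,dA=-\langle\gf_Y\eta(\phi),\psi\rangle .
\end{align*}
These test functions span a dense subspace of $\mathrm C_c^\infty(\Omega)$. Moreover, as $\phi$ is locally bounded, it suffices to check \eqref{E:chain} when $\eta'$ has compact support. Hence $X\one_E=\Phi_\#(dA)$, and \eqref{E:chain} is equivalent to
\begin{equation}\label{E:push}
Y\one_E=-\Phi_\#(w_Y\,dA).
\end{equation}
If \eqref{E:push} holds with $|w|\le L$, then \eqref{E:monotone} follows. Conversely, \eqref{E:monotone} says that each $Y\one_E$ is a measure with $|Y\one_E|\le L|Y|\,\Phi_\#(dA)$. The Radon--Nikodym theorem then provides $w$, with $|w|\le L$, for which \eqref{E:push} holds.
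\end{proof}

\section{Equivalence between renormalized solutions and intrinsic Lipschitz condition}\label{S:renorm}

In this section the step is arbitrary. Theorem~\ref{T:second} is split into three lemmas.

\begin{lemma}\label{L:lipren}
If $\phi\in\Lip(\omega)$, then $\phi$ is a renormalized solution of $\gf\phi=w$ for some $w\in\Li$.
\end{lemma}

\begin{proof}
The source is determined by $\phi$, so the statement is local and we may assume that \eqref{E:cone} holds on $\omega$. Choose $L$ so large that $\exp(X+Y)\in C_\alpha$ for $|Y|\le1/L$, and fix such a $Y$.

Let $P$ be a point of the graph. For small $\sigma>0$ and all $\vartheta\in[0,1]$ the points $P\exp(\pm\sigma(X+\vartheta Y))$ lie in $\Omega$, and by \eqref{E:cone} they are not on the graph. Let $\vartheta$ go from $0$ to $1$. Since $\phi$ is continuous, we find that $P\exp(\sigma(X+Y))$ is above the graph and $P\exp(-\sigma(X+Y))$ is below it. So an integral curve of $X+Y$ in $\Omega$ can meet the graph only by crossing it upwards, and $\one_E$ is nondecreasing along the curve. This gives \eqref{E:monotone}, and Lemma~\ref{L:epigraph} applies.
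\end{proof}

\begin{lemma}\label{L:renlip}
Let $\phi\in\Li(\omega)$ be a renormalized solution with $|w|\le L$, and suppose that $C_\alpha\subset\overline S_{1/L}$. Then $\phi$ has a continuous representative, which satisfies \eqref{E:cone} in a neighbourhood of each point of $\omega$.
\end{lemma}

\begin{proof}
Fix an open set $U\Subset\omega$, with $|\phi|\le M$ on $U$, and let
\[
K=\{A\cdot\exp(sX):\ A\in U,\ |s|<M+2\}.
\]
By \eqref{E:short} there is $r>0$ such that $\overline K\cdot g\subset\Omega$ for all $g\in\overline S_{1/L}$ with $s(g)\le r$.

{\sf Step 1: monotonicity along the cone.}
Let $g\in S_{1/L}$ with $s(g)<r$. Applying \eqref{E:monotone} along the factors of $g$, one after the other, we obtain
\[
\one_E(Pg)\ge\one_E(P)\qquad\text{for a.e. }P\in K.
\]
Translations are continuous in $\mathrm L^1_{\loc}$, so the same holds for every $g$ in the open set $C'=C_\alpha\cap\{s<r\}$. By Fubini's theorem,
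\begin{equation}\label{E:pairs}
\one_E(Q)\ge\one_E(P)\qquad\text{for a.e. }(P,Q)\in K\times\Omega\text{ with }P^{-1}Q\in C'.
\end{equation}
Let $E^+$, respectively $E^-$, be the set of points of $\Omega$ having a neighbourhood in which $\one_E=1$, respectively $\one_E=0$, almost everywhere. These sets are open and disjoint. We claim that
\begin{equation}\label{E:claim}
P\in K\setminus E^-\quad\Longrightarrow\quad P\cdot C'\subset E^+ .
\end{equation}
Indeed, given $Q\in P\cdot C'$, take neighbourhoods $O\subset K$ of $P$ and $O'\subset\Omega$ of $Q$ with $O^{-1}O'\subset C'$. The set $E\cap O$ has positive measure, so \eqref{E:pairs} gives $\one_E=1$ a.e.\ in $O'$.

{\sf Step 2: the representative.}
Let $A\in U$. The point $A\exp(sX)$ belongs to $E^-$ for $s<-M$ and to $E^+$ for $s>M$. Thus we can define
\[
\phi^*(A)=\min\{s:\ A\exp(sX)\notin E^-\}\in[-M,M].
\]
Finitely many applications of \eqref{E:claim} show that $A\exp(sX)\in E^+$ for all $s>\phi^*(A)$. The point $A\exp(\phi^*(A)X)$ is in the closure of $E^-$, hence not in $E^+$. Over $U$ we therefore have $E^+=\{s>\phi^*\}$ and $E^-=\{s<\phi^*\}$. Both sets are open, so $\phi^*$ is continuous, and $\phi^*=\phi$ a.e.\ by Fubini's theorem. Finally, \eqref{E:claim} gives \eqref{E:cone} for $\phi^*$ on every subset of $U$ where its oscillation is less than $r$.
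\end{proof}

\begin{lemma}\label{L:rigid}
If $X$ is not pliable, there is a bounded continuous renormalized solution on $\W$, with bounded source, which is not intrinsic Lipschitz in any neighbourhood of $e$.
\end{lemma}

\begin{proof}
There are $\e>0$ and points $g_k\to\exp X$, $k\ge1$, with $s(g_k)>0$ and $g_k\notin S:=\overline S_\e$. Let $\varrho(P)$ be the distance of $P$ from $S$ in the \emph{right}-invariant Carnot--Carath\'eodory metric. Since $Sg\subset S$ for $g\in S$,
\[
\varrho(Pg)\le\varrho(P)\qquad\text{for all }P\in\G,\ g\in S.
\]
Let $Q_k=\delta_{r_k}g_k$, where $r_k\to0$ so fast that the positive sequences $\varrho(Q_k)$ and $s(Q_k)$ decrease strictly to $0$. Take a bounded, continuous, nondecreasing function $\beta:[0,\infty)\to[0,\infty)$ with $\beta(0)=0$ and $\beta(\varrho(Q_k))=s(Q_k)$ for all $k$. The continuous function
\[
F(P)=s(P)-\beta(\varrho(P))
\]
satisfies
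\begin{equation}\label{E:F}
F(Pg)\ge F(P)+s(g)\qquad\text{for all }P\in\G,\ g\in S.
\end{equation}
In particular $F$ has exactly one zero on each line $A\cdot\exp(\R X)$. So $\{F=0\}$ is the graph of a function $\phi:\W\to[0,\sup\beta]$, which is continuous because it is bounded and has closed graph. Its epigraph is $\{F>0\}$, and by \eqref{E:F} it satisfies \eqref{E:monotone} with $L=1/\e$. Hence $\phi$ is a renormalized solution with $|w|\le1/\e$.

The points $e$ and $Q_k$ lie on the graph, and $Q_k\to e$. For every $\alpha>0$ we have $g_k\in C_\alpha$, and so $Q_k\in C_\alpha$, for large $k$. Thus \eqref{E:cone} fails in every neighbourhood of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:second}]
If $X$ is pliable, each $\overline S_{1/L}$ contains a cone $C_\alpha$. Then (ii) follows from Lemma~\ref{L:lipren} and from Lemma~\ref{L:renlip}, applied on relatively compact open subsets of $\omega$. Clearly (ii) implies (iii), and (iii) implies (i) by Lemma~\ref{L:rigid}.
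\end{proof}

\begin{remark}
For a given splitting, the aperture $\alpha$ depends only on the bound $L$ for $w$, and not on the size of $\phi$. If $\omega=\W$, then $r$ is arbitrary in the proof of Lemma~\ref{L:renlip}, so $\phi$ is intrinsic Lipschitz on the whole of $\W$.
\end{remark}

\section{Equivalence between distributional solutions and intrinsic Lipschitz condition}\label{S:distr}

In this section $\G$ has step two. We use exponential coordinates $(y,z)\in W_1\times V_2$ on $\W$. If $\partial_v$ denotes the Euclidean derivative in the direction $v$, the left-invariant fields of $\W$ are
\begin{equation}\label{E:fields2}
Y=\partial_Y+\tfrac12\partial_{[y,Y]}\quad(Y\in W_1),\qquad T=\partial_T\quad(T\in V_2).
\end{equation}

\subsection{Some properties of distributional solutions}

For $\xi\in V_2^*$ define
\begin{align*}
N_\xi&=\{Y\in W_1:\ B_\xi(X,Y)=0\},\\
\lambda(\xi)&=\max\{|B_\xi(Y,Y')|:\ Y,Y'\in N_\xi,\ |Y|\le1,\ |Y'|\le1\}.
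\end{align*}
The space $N_\xi$ labels the equations which are linear at frequency $\xi$, and $\lambda(\xi)$ measures how far they are from commuting. The property that we need is the existence of a constant $C_0$ such that
\begin{equation}\label{E:coercive}
|B_\xi(X,Y)|\le C_0\,\lambda(\xi)\,|Y|\qquad\text{for all }\xi\in V_2^*,\ Y\in W_1 .
\end{equation}

\begin{lemma}\label{L:algebra}
If $\lambda(\xi)=0$, then $B_\xi$ has rank at most two. If $\h^1$ is not a quotient of $\G$, then \eqref{E:coercive} holds for every splitting.
\end{lemma}

\begin{proof}
The number $\lambda(\xi)$ is the norm of the restriction of $B_\xi$ to $\R X\oplus N_\xi$, a subspace of $V_1$ of codimension at most one. A skew-symmetric form which vanishes on a hyperplane has rank at most two. This proves the first assertion.

If $\h^1$ is not a quotient, then $B_\xi$ has rank at least four for all $\xi\neq0$, by Lemma~\ref{L:quotient} and because $[V_1,V_1]=V_2$. The norm of $B_\xi|_{H\times H}$ is then a positive continuous function on the compact set of pairs formed by a unit covector $\xi$ and a hyperplane $H\subset V_1$. Hence $\lambda(\xi)\ge c|\xi|$ with $c>0$, which implies \eqref{E:coercive}.
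\end{proof}

\begin{lemma}\label{L:half}
Assume \eqref{E:coercive}, and let $\phi\in\Li(\omega)$ be a distributional solution of $\gf\phi=w$ with $w\in\Li$. Then for every $T\in[X,W_1]$ and every compact set $K\subset\omega$
\begin{equation}\label{E:half}
\int_K|\phi(y,z+hT)-\phi(y,z)|^2\,dy\,dz=o(|h|)\qquad\text{as }h\to0 .
\end{equation}
\end{lemma}

\begin{proof}
{\sf Step 1: localization.}
Take $\chi\in\mathrm C_c^\infty(\omega)$ equal to $1$ near $K$, and let $u=\chi\phi$ and $q=\chi\phi^2/2$. On the whole of $\W$ we have
\begin{equation}\label{E:local}
Yu+[X,Y]q=f_Y,\qquad f_Y:=\chi w_Y+\phi\,Y\chi+\tfrac12\phi^2\,[X,Y]\chi .
\end{equation}
The functions $u$, $q$, $f$ are bounded and compactly supported, and $f_Y$ is linear in $Y$. Let $\hat u(y,\xi)=\int u(y,z)e^{-i\xi(z)}dz$, and similarly for $q$ and $f$. By \eqref{E:fields2} and \eqref{E:local}, for every $\xi$
\begin{equation}\label{E:fourier}
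Y_\xi\hat u+iB_\xi(X,Y)\,\hat q=\hat f_Y\quad\text{in }\mathcal D'(W_1),\qquad Y_\xi:=\partial_Y+\tfrac i2B_\xi(y,Y).
\end{equation}
In particular $\hat u(\cdot,\xi)$ is a compactly supported function of Sobolev class $\mathrm H^1(W_1)$.

{\sf Step 2: estimate at a fixed frequency.}
The operators $Y_\xi$ are skew-symmetric in $\mathrm L^2(W_1)$, and $[Y_\xi,Y'_\xi]=iB_\xi(Y,Y')$. For $g\in\mathrm C_c^\infty(W_1;\C)$ we therefore have
\[
|B_\xi(Y,Y')|\,\|g\|_2^2=\big|\langle Y_\xi g,Y'_\xi g\rangle-\langle Y'_\xi g,Y_\xi g\rangle\big|\le2\,\|Y_\xi g\|_2\,\|Y'_\xi g\|_2 .
\]
By density this holds for $g=\hat u(\cdot,\xi)$. For $Y,Y'\in N_\xi$ the term containing $\hat q$ is absent from \eqref{E:fourier}. Maximizing over these $Y,Y'$ we get
\[
\lambda(\xi)\,\|\hat u(\cdot,\xi)\|_2^2\le2\,\|\hat f(\cdot,\xi)\|_2^2 .
\]
Write $T=[X,Y_0]$, so that $\xi(T)=B_\xi(X,Y_0)$. By \eqref{E:coercive} and Plancherel's theorem,
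\begin{equation}\label{E:sobolev}
\int_{V_2^*}|\xi(T)|\,\|\hat u(\cdot,\xi)\|_2^2\,d\xi\le C\,\|f\|^2_{\mathrm L^2(\W)}<\infty .
\end{equation}

{\sf Step 3: conclusion.}
By Plancherel's theorem again,
\[
\frac1{|h|}\int_\W|u(y,z+hT)-u(y,z)|^2\,dy\,dz=c\int_{V_2^*}\frac{|e^{ih\xi(T)}-1|^2}{|h|}\,\|\hat u(\cdot,\xi)\|_2^2\,d\xi .
\]
The quotient on the right is at most $2|\xi(T)|$ and tends to $0$ as $h\to0$. So \eqref{E:half} follows from \eqref{E:sobolev} by dominated convergence.
\end{proof}

For the shock of Example~\ref{Ex:shock} the integral in \eqref{E:half} is exactly of order $|h|$. Any better decay yields the chain rule.

\begin{lemma}\label{L:chain}
Let $\phi\in\Li(\omega)$ be a distributional solution of $\gf\phi=w$ with $w\in\Li$. Let $Y\in W_1$, and suppose that \eqref{E:half} holds for $T=[X,Y]$ and all compact sets $K\subset\omega$. Then \eqref{E:chain} holds for this $Y$.
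\end{lemma}

\begin{proof}
We work in a relatively compact open subset of $\omega$. Let $\rho_\e\ge0$ be a standard mollifier on $\R$, and for a function $g$ set
\[
g_\e(y,z)=\int g(y,z+hT)\rho_\e(h)\,dh .
\]
As $T$ is central, this operation commutes with $Y$ and $T$. Hence
\[
Y\phi_\e+T\Big(\frac{(\phi_\e)^2}2\Big)=(w_Y)_\e-TR_\e,\qquad R_\e:=\frac{(\phi^2)_\e-(\phi_\e)^2}{2}.
\]
The functions $T\phi_\e$ and $TR_\e$ are bounded by $C/\e$, so $Y\phi_\e$ is bounded too. The usual chain and product rules are valid for bounded functions with a bounded derivative along a left-invariant field, as one sees by convolving on the left with a smooth kernel on $\W$. Multiplying by $\eta'(\phi_\e)$ we thus find
\begin{equation}\label{E:commutator}
\nabla^{\phi_\e}_Y\eta(\phi_\e)=\eta'(\phi_\e)(w_Y)_\e-T\big(\eta'(\phi_\e)R_\e\big)+\eta''(\phi_\e)\,R_\e\,T\phi_\e .
\end{equation}
Since $2R_\e$ is a variance,
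\[
0\le R_\e(y,z)\le\frac12\int|\phi(y,z+hT)-\phi(y,z)|^2\rho_\e(h)\,dh,
\]
and \eqref{E:half} gives $\|R_\e\|_{\mathrm L^1}=o(\e)$. So the last two terms of \eqref{E:commutator} tend to $0$ as distributions. The functions $\phi_\e$ and $(w_Y)_\e$ are uniformly bounded and converge in $\mathrm L^1$ to $\phi$ and $w_Y$. In view of \eqref{E:gradient}, the limit of \eqref{E:commutator} is \eqref{E:chain}.
\end{proof}

\subsection{Proof of the equivalence}

We treat the two implications of Theorem~\ref{T:first} in separate lemmas, each for a fixed splitting.

\begin{lemma}\label{L:positive}
Assume \eqref{E:coercive}. A function $\phi\in\Li(\omega)$ has a representative in $\Lip(\omega)$ if and only if it is a distributional solution of $\gf\phi=w$ for some $w\in\Li$.
\end{lemma}

\begin{proof}
The ``only if'' part is contained in Lemma~\ref{L:lipren}. Conversely, a distributional solution is renormalized by Lemmas~\ref{L:half} and~\ref{L:chain}. The direction $X$ is pliable by Lemma~\ref{L:pliable}, so Theorem~\ref{T:second} applies.
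\end{proof}

\begin{lemma}\label{L:shock}
Suppose that some quotient map $\G\to\h^1$ does not annihilate $X$. Then there is a distributional solution $\phi\in\Li(\W)$, with constant source, which has no continuous representative.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:quotient} there are $\xi\ne0$ and $a,b\in V_1^*$ with $a(X)=1$, $b(X)=0$ and
\[
B_\xi(Z,Z')=a(Z)b(Z')-a(Z')b(Z).
\]
Let $\theta(y,z)=\xi(z)+\frac12a(y)b(y)$. For $Y\in W_1$ and $T=[X,Y]$, formula \eqref{E:fields2} gives $Y\theta=a(y)b(Y)$ and $T\theta=b(Y)$. So $Yg=a(y)\,Tg$ whenever $g$ is a smooth function of $\theta$. The set $\{\theta=0\}$ is a smooth hypersurface, and by approximation the same identity holds for $g=\sgn\theta$. With this $g$, define $\phi=g-a(y)$. Then $\phi^2/2=(1+a(y)^2)/2-a(y)g$ almost everywhere, and
\[
\gf_Y\phi=Yg-a(Y)-a(y)\,Tg=-a(Y).
\]
The function $\phi$ jumps across $\{\theta=0\}$.
\end{proof}

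\begin{proof}[Proof of Theorem~\ref{T:first}]
Lemmas~\ref{L:algebra} and~\ref{L:positive} show that (i) implies (ii). If there is a quotient map $\G\to\h^1$, choose $X\in V_1$ which it does not annihilate. By Lemma~\ref{L:shock}, (ii) fails for every splitting with this $X$.
\end{proof}

\section{Further equivalences}\label{S:further}

In the higher Heisenberg groups no assumption on $\phi$ is needed beyond the one which gives a meaning to the equation.

\begin{corollary}\label{C:Hn}
Let $\G=\h^n$, $n\ge2$, with the splitting $X=X_1$, $\W=\{x_1=0\}$ of \cite{BCSC}. A function $\phi\in\mathrm L^2_{\loc}(\omega)$ has a representative in $\Lip(\omega)$ if and only if it satisfies \eqref{E:system} in $\mathcal D'(\omega)$ for some $w\in\Li$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:first} it suffices to show that a solution is locally bounded. We have $\W=\R\times\h^{n-1}$. Denote by $y$ the first variable and by $T$ the vertical field. The system says that $\partial_y\phi+T(\phi^2/2)=w_0$ is locally bounded, and that so is the horizontal gradient of $\phi$ in the factor $\h^{n-1}$.

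Let $I$ be an interval and $D$ a Carnot--Carath\'eodory ball of $\h^{n-1}$ with $I\times D\Subset\omega$. For a.e.\ $y\in I$ the essential oscillation of $\phi(y,\cdot)$ on $D$ is bounded by a constant independent of $y$. Take $0\le\psi\in\mathrm C_c^\infty(D)$ with integral $1$, and let $m(y)=\int_D\phi(y,\cdot)\psi$. Then $m\in\mathrm L^2(I)$, $|\phi-m|\le C$ on $I\times D$, and
\[
m'=\int_Dw_0\,\psi+\frac12\int_D(\phi^2-m^2)\,T\psi\qquad\text{in }\mathcal D'(I).
\]
Hence $|m'|\le C(1+|m|)\in\mathrm L^2(I)$. So $m$ is bounded on $I$, and $\phi$ is bounded on $I\times D$.
\end{proof}

For some splittings the criterion of Theorem~\ref{T:first} is exact one direction at a time.

\begin{corollary}\label{C:fixed}
Let $(\W,X)$ be a splitting of a group of step two with $\dim[X,V_1]\le1$ or $[X,V_1]=V_2$. The equivalence in Theorem~\ref{T:first}(ii) holds for this splitting if and only if every quotient map onto $\h^1$ annihilates $X$.
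\end{corollary}

\begin{proof}
The condition is necessary by Lemma~\ref{L:shock}. Suppose that it holds, so that $B_\xi(X,\cdot)=0$ whenever $B_\xi$ has rank at most two. We verify \eqref{E:coercive}, which is trivial if $[X,V_1]=0$. If $[X,V_1]=V_2$, then $B_\xi(X,\cdot)=0$ forces $\xi=0$. So $\h^1$ is not a quotient, and Lemma~\ref{L:algebra} applies.

Finally let $[X,V_1]=\R T$, and set $N=\{Y\in W_1:[X,Y]=0\}$. If $\xi(T)\ne0$, then $N_\xi=N$, and $B_\xi|_{N\times N}\neq0$ by the first part of Lemma~\ref{L:algebra}. Thus the linear functional $\xi\mapsto\xi(T)$ vanishes on the kernel of the linear map $\xi\mapsto B_\xi|_{N\times N}$. Therefore $|\xi(T)|\le C\|B_\xi|_{N\times N}\|\le C\lambda(\xi)$.
\end{proof}

Since Theorem~\ref{T:second} holds in every step, the chain rule only has to be checked on enough subgroups.

\begin{corollary}\label{C:anystep}
Let $(\W,X)$ be a splitting of a Carnot group of any step. Suppose that $V_1$ is the sum of subspaces $U_j$ containing $X$, each of which generates a subgroup $\G_j$ of step at most two. Let $\phi\in\Li(\omega)$, and assume that
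\begin{itemize}
\item either no $\G_j$ has $\h^1$ as a quotient,
\item or $\phi$ is continuous.
\end{itemize}
Then $\phi$ has a representative in $\Lip(\omega)$ if and only if it is a distributional solution of $\gf\phi=w$ for some $w\in\Li$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:pliable} and Theorem~\ref{T:second} we have to show that a distributional solution satisfies \eqref{E:chain}. By linearity we may take $Y\in U_j\cap W_1$. If $\G_j$ is abelian, this is the usual chain rule, so let $\G_j$ have step two.

Set $\W_j=\G_j\cap\W$. The fields $Y$ and $[X,Y]$ are tangent to the cosets $A\cdot\W_j$, and $\ad_X^2Y=0$. By Fubini's theorem, applied to a countable dense family of test functions, an identity $Yg_1+[X,Y]g_2=g_3$ between locally bounded functions holds in $\omega$ if and only if it holds on almost every coset. So for almost every coset the function $A'\mapsto\phi(AA')$ is a locally bounded distributional solution for the splitting $(\W_j,X)$ of $\G_j$, with locally bounded source.

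In the first case this function has a locally intrinsic Lipschitz representative by Theorem~\ref{T:first}. In the second case we may take all the $U_j$ of dimension two, so that $\G_j=\h^1$, and the same follows from \cite[Theorem~1.1]{BCSC}, recalled in the introduction. By Lemma~\ref{L:lipren}, \eqref{E:chain} holds on almost every coset, and hence in $\omega$.
\end{proof}

\begin{example}
The first case occurs in every step $\kappa$. Let $\mathfrak g$ be the algebra of strictly block upper triangular matrices with $\kappa+1$ diagonal blocks of size two, and let $X=E_{ab}$ be a matrix unit in $V_1$. Denote by $a'$ and $b'$ the other indices in the blocks of $a$ and $b$. A matrix unit in $V_1$ either commutes with $X$ or lies in one of the subspaces
\[
\spn\{E_{ab},E_{ab'},E_{bc},E_{b'c}\},\qquad\spn\{E_{ab},E_{a'b},E_{da},E_{da'}\}
\]
of $V_1$. Each of these generates a copy of $\h^2$.
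\end{example}

\begin{remark}
In a plentiful group every result on continuous distributional solutions now applies to locally bounded ones. For instance, by \cite{ADD}, if $\phi\in\Li(\omega)$ and $\gf\phi$ is continuous, then a representative of $\phi$ has an intrinsic regular graph.
\end{remark}

\appendix
\section{Sharpness of the assumptions}\label{S:examples}

We first show that Theorem~\ref{T:first} needs local boundedness.

\begin{example}\label{Ex:unbounded}
Let $d=3k$, and let $y\times y'$ be the cross product taken in each of the $k$ factors of $\R^d=(\R^3)^k$. Define an algebra of step two by $W_1=\R^d$, $V_2=\R^d$ and
\[
[X,Y]=Y\in V_2,\qquad[Y,Y']=Y\times Y'\in V_2 .
\]
For $k=1$ this is the quaternionic Heisenberg algebra. If $\xi$ is nonzero on the $j$-th factor, then $B_\xi$ is nondegenerate on the four-dimensional space spanned by $X$ and the $j$-th factor of $W_1$. So $\h^1$ is not a quotient.

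Let $\omega=\{|y|<1,\ |z|<1\}$. For $y\ne0$ let $\phi(y,z)$ be the unique positive number with
\[
|z-\phi\,y|=2 .
\]
Then $1\le|y|\phi\le3$, so $\phi$ is not locally bounded, while $\phi\in\mathrm L^p(\omega)$ for all $p<d$. Set $\nu=z-\phi y$. We have $\phi\,\nu\cdot y=\nu\cdot z-4\le-2$. By the implicit function theorem $\phi$ is smooth for $y\neq0$, with
\[
\nabla_z\phi=\frac{\nu}{\nu\cdot y},\qquad\nabla_y\phi=-\phi\,\nabla_z\phi,\qquad|\nabla_z\phi|\le\phi\le\frac3{|y|}.
\]
By \eqref{E:fields2}, for $y\ne0$ the system \eqref{E:system} holds with
\[
w_Y=\tfrac12(y\times Y)\cdot\nabla_z\phi,\qquad|w_Y|\le\tfrac32|Y|.
\]
It holds in $\mathcal D'(\omega)$ as well. Indeed $\phi^2$ is integrable, and we can multiply a test function by a cutoff $\zeta(y/\e)$ which vanishes for $|y|\le\e$ and equals $1$ for $|y|\ge2\e$. The cutoff has no vertical derivative, so the error is at most $C\e^{-1}\int_{\{|y|<2\e\}}\phi\le C\e^{d-2}$, which tends to $0$.

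Since $k$ is arbitrary, no finite exponent $p$ suffices for all plentiful groups.
\end{example}

In step three the absence of quotients onto $\h^1$ is no longer sufficient, for two independent reasons. The first is the existence of directions which are not pliable.

\begin{example}\label{Ex:jet}
Let $\G$ be the Carnot group of $2$-jets of real functions on $\R^2$ \cite{War}. It has coordinates $(x,M,p,u)$, where $x,p\in\R^2$, $u\in\R$ and $M$ is a symmetric $2\times2$ matrix, and its identity is the origin. Horizontal curves satisfy $\dot p=M\dot x$ and $\dot u=p\cdot\dot x$, and their control is $(\dot x,\dot M)$. For $\xi\in\R^2\setminus\{0\}$ the form $B_\xi$ is the pull-back of the symplectic form of $\R^4$ by the surjective map $(x,M)\mapsto(x,M\xi)$. So $\h^1$ is not a quotient.

Let $X$ be the control $(0,\mathrm{Id})$, and let $F=u-p\cdot x+\frac12Mx\cdot x$. Along horizontal curves $\dot F=\frac12\dot Mx\cdot x$, so $F\ge0$ on $\overline S_\e$ for small $\e$. As $F(\exp X)=0$ and $\partial_uF=1$, the direction $X$ is not pliable. By Lemma~\ref{L:rigid} there is a continuous distributional solution with bounded source which is not locally intrinsic Lipschitz.
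\end{example}

The second reason is that a cubic flux admits shocks which do not come from $\h^1$.

\begin{example}\label{Ex:engel}
Let $\mathfrak g$ be the complex Engel algebra, regarded as a real algebra. It has a complex basis $e_1,\dots,e_4$ with $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$, and $V_1=\C e_1\oplus\C e_2$. For $\xi\neq0$ the form $B_\xi$ is the real part of a complex symplectic form on $\C^2$, so $\h^1$ is not a quotient. Take $X=e_1$ and $W_1=\R\,ie_1\oplus\C e_2$. The spaces $\ad_X^kV_1$ span $\mathfrak g$. This means that the end-point map is a submersion at $X$ (see \cite{DLMV}), so $X$ is pliable.

Parametrize $\W$ by $\exp(ye_2+te_3+ze_4)\exp(x\,ie_1)$, with $x\in\R$ and $y,t,z\in\C$. The field $ie_1$ is $\partial_x$. For $c\in\C$ and $Y=ce_2$, the field \eqref{E:fields} is the derivative with respect to $(y,t,z)$ in the direction $c\,\big(1,\ s+ix,\ (s+ix)^2/2\big)$. Let
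\[
\theta=\re(2z-y),\qquad\phi=\sqrt{3(1+x^2)}\,\sgn\theta .
\]
Then $\gf_{ie_1}\phi=\partial_x\phi$ is bounded. Since $\phi$ depends only on $x$ and $\theta$,
\begin{align*}
\gf_{ce_2}\phi&=\partial_\theta\int_0^\phi\re\Big[c\big((s+ix)^2-1\big)\Big]ds\\
&=\partial_\theta\re\Big[c\Big(\frac{\phi^3}3-(1+x^2)\phi+ix\phi^2\Big)\Big]=0,
\end{align*}
because $\phi^2=3(1+x^2)$. Thus $\phi$ is a discontinuous, locally bounded distributional solution with bounded source. In particular, Theorem~\ref{T:second} would be false with ``distributional'' in place of ``renormalized'', even among groups which do not have $\h^1$ as a quotient.
\end{example}

\end{document}
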